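\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,tikz,hyperref}
\tikzset{dot/.style={circle,fill,inner sep=1.4pt},
         main/.style={circle,draw,fill=white,inner sep=1pt}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\Cr}{\operatorname{cr}}

\title{A Short Proof of the Quantitative Kuratowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Helm and T\'oth proved that a graph with $k$ subdivisions of $K_5$ or $K_{3,3}$ has crossing number at most $\binom{3k+7}{2}$. We give a short proof, which yields the smaller bound $\binom{k}{2}+28k$. We also recover their sharp bound for $k\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and loopless, and parallel edges are allowed. Drawings obey the usual conventions: no edge passes through a vertex, edges meet only in common endpoints and in finitely many proper crossings, and each crossing involves just two edges. The \emph{crossing number} $\Cr(G)$ is the least number of crossings in a drawing of $G$ in the plane, or equivalently on the sphere.

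Following Czabarka, Helm and T\'oth \cite{cht}, we call a subdivision of $K_5$ or $K_{3,3}$ \emph{cross-inducing}. Let $\kappa(G)$ be the number of cross-inducing subgraphs of $G$, where subgraphs with different edge sets count as different. Kuratowski's theorem \cite{kuratowski} says that $\Cr(G)=0$ if and only if $\kappa(G)=0$. Its quantitative version concerns $f(k)$, the supremum of $\Cr(G)$ over the graphs with $\kappa(G)=k$. Disjoint copies of $K_5$ give $f(k)\ge k$, and it is shown in \cite{cht} that this is sharp for small $k$.

\begin{theorem}\label{th:small}
If $\kappa(G)\le 2$, then $\Cr(G)\le\kappa(G)$.
\end{theorem}

The main theorem of \cite{cht} is the bound $f(k)\le\binom{3k+7}{2}$. We prove it in a stronger form.

\begin{theorem}\label{th:main}
If $G$ has at most $k$ cross-inducing subgraphs, then
\[
\Cr(G)\le\binom{k}{2}+28k<\binom{3k+7}{2}.
\]
\end{theorem}

The second inequality holds because the difference is $4(k-1)^2+17$. We do not settle the question, raised in \cite{cht}, whether $f(k)=k$ for all $k$.

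We keep the overall plan of \cite{cht}: fix a cross-inducing subgraph $X$, show that little can be attached to it, and find a drawing in which few edges are crossed. The proof in \cite{cht} works with $2$-connected graphs, and its hard case is when there is no subdivided $K_5$. It chooses $X$ extremally, sorts the components of $G-X$ by their attachments, and treats three types of components by three separate inductions, each with five to seven invariants. Two observations make all of this unnecessary. First, a graph can be split at any $2$-vertex cut at no cost, so we may assume that it is $3$-connected. Second, in a $3$-connected graph the paths attached to $X$, apart from certain single edges, can be mapped injectively to the other cross-inducing subgraphs.

Several ingredients come from \cite{cht}. Our Lemma~\ref{lm:onepath} is a form of their Lemma~6, with a proof that avoids the case-by-case figures. The tripod exchange in Lemma~\ref{lm:count} extends their Lemma~7(i). The ear argument in Lemma~\ref{lm:ears} is the one they use when $G$ contains a subdivided $K_5$, and the use of superadditive bounds is also theirs. Crossing numbers of graphs with $2$-vertex cuts were studied by \v{S}ir\'a\v{n} \cite{siran}, and by Chimani and Gutwenger \cite{core}, who replace a planar side of the cut by a weighted edge. The gluing in Lemma~\ref{lm:split} adapts the standard one for small edge cuts, see \cite{bcl,ls}. None of these results is assumed. We use only Kuratowski's theorem, Menger's theorem, ear decompositions, and the fact that minors of planar graphs are planar (see \cite{diestel}).

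Section~\ref{sec:prelim} contains the definitions and the reduction to $3$-connected graphs. Section~\ref{sec:stage} considers one path attached to $X$, Section~\ref{sec:count} counts all such paths, and Section~\ref{sec:proof} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

A graph is \emph{$r$-connected} if it has more than $r$ vertices and deleting fewer than $r$ vertices always leaves it connected. The terms in the first definition are those of \cite{cht}.

\begin{definition}
The \emph{main vertices} of a cross-inducing graph $X$ are its vertices of degree at least $3$. Its \emph{edge-paths} are the paths that replace the edges of $K_5$ or $K_{3,3}$. Two main vertices are \emph{cooperative} if $X$ is a subdivided $K_{3,3}$ and they belong to the same class.
\end{definition}

\begin{definition}
For a subgraph $H$ of $G$, an \emph{$H$-path} is a path of $G$ that joins two distinct vertices of $H$ and has no edge or inner vertex in $H$. A \emph{tripod} is a subdivided $K_{1,3}$. Its leaves are its \emph{feet}, and its vertex of degree $3$ is its \emph{center}.
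\end{definition}

\begin{lemma}\label{lm:split}
Suppose that $G$ has at least four vertices and is not $3$-connected. Then there are graphs $H_1,H_2$, each with fewer vertices than $G$, such that
\[
\kappa(H_1)+\kappa(H_2)\le\kappa(G)\qquad\text{and}\qquad\Cr(G)\le\Cr(H_1)+\Cr(H_2).
\]
\end{lemma}

\begin{proof}
If $G$ is not $2$-connected, it is the union of two graphs with fewer vertices that share at most one vertex, and these will do. Otherwise $G$ is the union of two edge-disjoint graphs $G_1,G_2$ with fewer vertices that share exactly two vertices $u,v$. Put
\[
d_1=\deg_{G_2}(u),\qquad d_2=\deg_{G_1}(v),
\]
and obtain $H_i$ from $G_i$ by adding $d_i\ge1$ new edges between $u$ and $v$.

Since $G-u$ is connected, so is $G_2-u$. Hence every edge of $G_2$ at $u$ begins a $u$--$v$ path in $G_2$, and we can assign distinct $u$--$v$ paths of $G_2$ to the $d_1$ new edges of $H_1$. A cross-inducing subgraph of $H_1$ uses at most one new edge. Replacing that edge by its path maps the cross-inducing subgraphs of $H_1$ injectively to cross-inducing subgraphs of $G$ with all main vertices in $G_1$. The same holds for $H_2$ and $G_2$. As $G_1$ and $G_2$ share only two vertices, the two images are disjoint. This proves the first inequality.

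Take an optimal drawing of each $H_i$, and write $u_i,v_i$ for its copies of $u,v$. Let $x_i$ be the number of crossings between edges of $G_i$. Let $e_i$ be a new edge having the fewest crossings with $G_i$, say $c_i$. Then $x_i+d_ic_i\le\Cr(H_i)$. Erase the other new edges.

Choose a short uncrossed end piece of $e_1$ at $v_1$, and one of $e_2$ at $u_2$. By homeomorphisms of the sphere, place the two drawings side by side so that these pieces coincide, with $v_1$ and $u_2$ at opposite ends, and the drawings are otherwise disjoint. Erase the interior of the common piece. Now $e_1$ joins $u_1$ to $u_2$, and $e_2$ joins $v_2$ to $v_1$ (Figure~\ref{fig:split}). Pull $u_2$ along $e_1$ onto $u_1$, so that $e_1$ is replaced by $d_1$ parallel strands prolonging the edges of $G_2$ at $u_2$. Likewise pull $v_1$ along $e_2$ onto $v_2$. The result is a drawing of $G$ with $x_1+d_1c_1+x_2+d_2c_2$ crossings.
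\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,semithick]
\foreach \s in {0,7.6}{
 \begin{scope}[xshift=\s cm]
 \fill[gray!20] (-1.85,0) ellipse (1.2 and 1.1);
 \fill[gray!20] (1.85,0) ellipse (1.2 and 1.1);
 \node at (-2,-.6) {$G_1$};
 \node at (2,.6) {$G_2$};
 \draw (-1.7,0)--(-1.7,.8) (-1.3,0)--(-1.3,.8) (1.5,0)--(1.5,-.8);
 \end{scope}}
\draw[dashed] (-2.3,.4)--(0,.4) (2.3,-.4)--(0,-.4);
\foreach \y in {.2,.4,.6} \draw (0,.4)--(1.05,\y);
\foreach \y in {-.25,-.55} \draw (0,-.4)--(-1.05,\y);
\node[dot,label=below:$u_1$] at (-2.3,.4) {};
\node[dot,label=above:$u_2$] at (0,.4) {};
\node[dot,label=below:$v_1$] at (0,-.4) {};
\node[dot,label=above:$v_2$] at (2.3,-.4) {};
\node at (-.42,.18) {$e_1$};
\node at (.42,-.2) {$e_2$};
\draw[->,very thick] (3.4,0)--(4.2,0);
\begin{scope}[xshift=7.6cm]
\foreach \y in {.25,.4,.55} \draw (-2.3,.4)--(-1.95,\y)--(1.05,\y);
\foreach \y in {-.3,-.5} \draw (2.3,-.4)--(1.95,\y)--(-1.05,\y);
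\node[dot,label=below:$u$] at (-2.3,.4) {};
\node[dot,label=above:$v$] at (2.3,-.4) {};
\end{scope}
\end{tikzpicture}
\caption{Joining the drawings in Lemma~\ref{lm:split}, with $d_1=3$ and $d_2=2$.}
\label{fig:split}
\end{figure}

\begin{lemma}\label{lm:reduce}
Let $k\ge0$, and let $g$ be a nonnegative function on the nonnegative integers with $g(a)+g(b)\le g(a+b)$ for all $a,b$. If $\Cr(G)\le g(\kappa(G))$ holds for all nonplanar $3$-connected graphs with $\kappa(G)\le k$, then it holds for all graphs with $\kappa(G)\le k$.
\end{lemma}

\begin{proof}
Use induction on the number of vertices. We may assume that $G$ is nonplanar and not $3$-connected. Since $g$ is nondecreasing, Lemma~\ref{lm:split} gives
\[
\Cr(G)\le g(\kappa(H_1))+g(\kappa(H_2))\le g(\kappa(G)).\qedhere
\]
\end{proof}

\section{Setting the stage}\label{sec:stage}

\begin{lemma}\label{lm:onepath}
Let $X$ be a cross-inducing subgraph of $G$, and let $P$ be an $X$-path whose ends $p,q$ are not cooperative. Then $X\cup P$ has a cross-inducing subgraph containing $P$.
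\end{lemma}

\begin{proof}
If we keep one edge of each edge-path and contract all the others, then $X$ becomes $K_5$ or $K_{3,3}$. We can do this so that $p$ and $q$ become the two ends of a kept edge $e$. Indeed, if they lie on a common edge-path, keep an edge between them. If not, then they are not both main, so we may assume that $p$ is an inner vertex of an edge-path, with ends $a,b$. As $q$ is not on this edge-path, it is, or can be contracted into, a main vertex $c\notin\{a,b\}$. In $K_5$ or $K_{3,3}$ the vertex $c$ is adjacent to one of $a,b$, and we contract $p$ into that one.

Thus $P$ can take the place of $e$, and $(X-e)\cup P$ has a $K_5$ or $K_{3,3}$ minor. It is therefore nonplanar and has a cross-inducing subgraph. Since $X-e$ is planar, this subgraph uses an edge of $P$. Having no vertex of degree $1$, it contains all of $P$.
\end{proof}

\section{Counting paths in 3-connected graphs}\label{sec:count}

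In this section $G$ is $3$-connected, $\kappa(G)=k\ge1$, and $X$ is any cross-inducing subgraph of $G$. Let $S$ be the set of edges of $G$ that join cooperative vertices of $X$. In particular, $S=\emptyset$ if $X$ is a subdivided $K_5$.

\begin{lemma}\label{lm:count}
Apart from the single edges in $S$, there are at most $k-1$ $X$-paths.
\end{lemma}

\begin{proof}
To each such path $P$ we assign a cross-inducing subgraph $X_P\ne X$ from which $P$ can be recovered. If the ends of $P$ are not cooperative, take $X_P$ from Lemma~\ref{lm:onepath}. The edges of $X_P$ outside $X$ then form the path $P$.

Suppose that the ends of $P$ are cooperative, so that $P$ has an inner vertex. Label the classes of $X$ as $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, independently of $P$. The two classes are treated symmetrically, so let $P$ join $a_i$ to $a_j$, where $\{i,j,\ell\}=\{1,2,3\}$. The graph $X$ is the union of three tripods $T_1,T_2,T_3$ with feet $a_1,a_2,a_3$, where $T_m$ has center $b_m$. In the connected graph $G-\{a_i,a_j\}$ take a shortest path $Q$ from the interior of $P$ to $X$, and let $z$ be its end in $X$. Choose $m$ with $z\in T_m$, taking $m=\ell$ if $z=a_\ell$. Together, $P$, $Q$ and the $z$--$a_\ell$ path in $T_m$ form a tripod with feet $a_1,a_2,a_3$, which meets the two tripods other than $T_m$ only in these feet. Substituting it for $T_m$ gives a subdivided $K_{3,3}$, which we take as $X_P$. The edges of $X_P$ outside $X$ form the tripod $P\cup Q$, with feet $a_i,a_j,z$.

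To recover $P$, look at the edges of $X_P$ outside $X$. If they form a path, it is $P$. If they form a tripod with only one cooperative pair of feet, then $P$ is the path joining that pair in the tripod. In the remaining case $z=a_\ell$, and $b_\ell$ is the only main vertex of $X$ missing from $X_P$. This identifies $\ell$, and $P$ is the path in the tripod between the two feet other than $a_\ell$.
\end{proof}

\begin{lemma}\label{lm:ears}
There is a sequence $X\cup S=G_0\subset G_1\subset\dots\subset G_t=G$ with $t\le k-1$, in which each $G_i$ arises from $G_{i-1}$ by adding a $G_{i-1}$-path $P_i$.
\end{lemma}

\begin{proof}
As $G_0$ and $G$ are $2$-connected, an ear decomposition gives such a sequence for some $t$, with every $G_i$ being $2$-connected. By Menger's theorem, $G_{i-1}$ has two disjoint, possibly trivial, paths from the ends of $P_i$ to $X$, each meeting $X$ only in its last vertex. They extend $P_i$ to an $X$-path that lies in $G_i$ but not in $G_{i-1}$. These $t$ paths are distinct and none is an edge of $S$, so $t\le k-1$ by Lemma~\ref{lm:count}.
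\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $g(k)=\binom k2+28k$ is increasing and satisfies $g(a+b)=g(a)+g(b)+ab$. By Lemma~\ref{lm:reduce} we may assume that $G$ is $3$-connected and $\kappa(G)=k\ge1$. Let $n=|V(G)|$, and take $X$, $S$ and $t$ as in Section~\ref{sec:count}. Extend $S$ to a connected spanning subgraph $T$ of $G$ by adding a minimal set $F$ of edges.

Each path $P_i$ of Lemma~\ref{lm:ears} adds one more edge than it adds vertices. If $X$ is a subdivided $K_5$, then $G$ has $n+5+t$ edges and $|F|=n-1$. If $X$ is a subdivided $K_{3,3}$, then $G$ has $n+3+t$ edges outside $S$, and $|F|\ge n-5$ because $(V(G),S)$ has at least $n-4$ components. In both cases at most $t+8\le k+7$ edges lie outside $T$.

The edges of $F$ are cut edges of $T$, so every block of $T$ has at most three vertices. Hence we can put the vertices on the equator of a sphere and draw $T$ in the northern hemisphere without crossings: add the blocks one at a time, placing the one or two new vertices of each block right next to its old vertex. Regard the southern hemisphere as a disc, and draw the remaining edges in it as chords, slightly perturbed to separate parallel edges and avoid triple crossings. Any two of them cross at most once, so
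\[
\Cr(G)\le\binom{k+7}{2}=\binom k2+7k+21\le g(k).\qedhere
\]
\end{proof}

For Theorem~\ref{th:small} we also need one explicit drawing, which is equivalent to \cite[Figure~5]{cht}. Draw $K_{3,3}$ as the hexagon $a_1b_1a_2b_3a_3b_2$, with $a_1b_3$ outside and with $a_2b_2$ and $a_3b_1$ crossing at a point $x$ inside. Add $b_1b_2,a_2a_3$ inside and $b_1b_3,b_2b_3$ outside, without further crossings. Call this drawing $\mathcal D$ (Figure~\ref{fig:small}). Deleting $a_1$ from $\mathcal D$ leaves a drawing of $K_5$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\scriptsize,semithick,scale=1.15]
\useasboundingbox (-2,-1.8) rectangle (9.2,1.7);
\foreach \s/\n in {0/L,6.3/R}{
 \begin{scope}[xshift=\s cm]
 \node[main] (a1\n) at (0,1.3) {$a_1$};
 \node[main] (b1\n) at (-1.13,.65) {$b_1$};
 \node[main] (a2\n) at (-1.13,-.65) {$a_2$};
 \node[main] (b3\n) at (0,-1.3) {$b_3$};
 \node[main] (a3\n) at (1.13,-.65) {$a_3$};
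 \node[main] (b2\n) at (1.13,.65) {$b_2$};
 \draw (a1\n)--(b1\n)--(a2\n)--(b3\n)--(a3\n)--(b2\n)--(a1\n);
 \draw (a2\n)--(b2\n) (a3\n)--(b1\n);
 \draw (a1\n) .. controls (3.6,2.2) and (3.6,-3) .. (b3\n);
 \draw[dashed] (b1\n)--(b2\n) (a2\n)--(a3\n);
 \node at (0,.22) {$x$};
 \end{scope}}
\draw[dashed] (b2L) .. controls (2.3,-.4) and (1.6,-1.6) .. (b3L);
\draw[dashed] (b1L) .. controls (-2.3,-.4) and (-1.6,-1.6) .. (b3L);
\node at (5.55,0) {$R_1$};
\node at (4.6,0) {$R_2$};
\node at (8.15,0) {$R_3$};
\node at (7.05,0) {$R_4$};
\end{tikzpicture}
\caption{The drawing $\mathcal D$ (left) and the part used in Case 2 (right).}
\label{fig:small}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:small}]
By Lemma~\ref{lm:reduce}, with $g$ the identity, we may assume that $G$ is $3$-connected and nonplanar. Choose $X$ to be a subdivided $K_5$ if $G$ has one. By Lemma~\ref{lm:ears}, either $G=X\cup S$, or $\kappa(G)=2$ and $G$ arises from $X\cup S$ by adding one $X$-path. So it suffices, given vertices $p,q$ of $X$, to draw $X\cup S$ with one crossing and to add a $p$--$q$ curve with at most one more. No edge of $S$ will be crossed, so we may assume that $S$ has no parallel edges.

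\emph{Case 1: $X$ is a subdivided $K_5$, or $S$ lies within one class.} In the latter event call that class $\{b_1,b_2,b_3\}$, and in the former call the main vertices $a_2,a_3,b_1,b_2,b_3$. Take two edge-paths whose union contains $p$ and $q$, with a common end if possible. By symmetry we may assume that they correspond to $a_2b_3,a_3b_3$, or to $a_1b_1,a_1b_2$, or to $a_2b_2,a_3b_1$. Draw $X\cup S$ as in $\mathcal D$. The first two pairs each lie on the boundary of a face. For the third pair, a curve can run beside one edge-path from $p$ to $x$, and then beside the other to $q$. No further crossing is needed.

\emph{Case 2: $S$ has an edge in each class.} Then it has just one in each. Otherwise, after renaming, it contains $a_1a_3$, $a_2a_3$ and $b_1b_2$, and joining $a_1$ to $a_2$ through $b_3$ gives a subdivided $K_5$ with main vertices $a_1,a_2,a_3,b_1,b_2$ (as observed in \cite[Lemma~7(ii)]{cht}). This contradicts the choice of $X$.

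So let $S=\{a_2a_3,b_1b_2\}$, and draw $X\cup S$ as in $\mathcal D$. Among the faces
\[
R_1=xb_1a_2,\qquad R_2=a_1b_1a_2b_3,\qquad R_3=a_1b_2a_3b_3,\qquad R_4=xa_3b_2,
\]
any two consecutive ones share an edge-path of $X$. Every main vertex and every uncrossed edge-path lies on $R_2$ or $R_3$. The inner vertices of the two crossed edge-paths may all be placed on $R_1$, or all on $R_4$, as we please. Thus we can arrange that $p$ and $q$ lie on the same face or on consecutive faces, and join them by a curve that crosses $X$ at most once and crosses no edge of $S$.
\end{proof}

\end{document}
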